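\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\dnrs}[1]{#1\mbox{-}\mathsf{DNR}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\wwkl}{\mathsf{WWKL}_0}
\newcommand{\rcolor}{\mathsf{RCOLOR}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Ramsey-type graph coloring and\\ eventually different forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The principle $\dnrs{h}$ asserts the existence of $h$-bounded diagonally
non-computable functions. Patey proved that, for each computable order~$h$,
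it has an $\omega$-model in which the Ramsey-type graph coloring principle
$\rcolor_2$ fails. We give a short, self-contained proof of this theorem.
Bushy trees are replaced by conditions which forbid boundedly many values at
each input, and the graph is built from a single kind of requirement which
mentions neither $h$ nor the forcing. As a result, one graph and one model
serve for all computable orders at once.
\end{abstract}

\section{Introduction}

In this paper, we simplify the proof that diagonally non-computable
functions of arbitrarily slow computable growth do not suffice to find
partial 2-colorings of bipartite graphs. The argument uses only the
compactness of a product of finite sets and an injury-free construction of a
computable graph.

\subsection{Diagonally non-computable functions}

An \emph{order} is a non-decreasing, unbounded function
$h:\omega\to\{1,2,\dots\}$. We call a function or a string $f$
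\emph{$h$-bounded} when $f(x)\le h(x)$ throughout its domain.

\begin{definition}[Diagonal non-computability]
A total function $f$ is \emph{d.n.c.\ relative to $Y$} when
$f(x)\ne\Phi^Y_x(x)$ for all $x$ at which the right-hand side is defined.
The principle $\dnrs{h}$ says that every set $Y$ admits such a function
which is $h$-bounded. Dropping the bound gives the principle $\dnr$.
\end{definition}

The usual tool for building computationally weak d.n.c.\ functions is bushy
tree forcing. See Khan and Miller~\cite{KM} for a survey, and
Liu~\cite{Liu} for recent applications.

\subsection{Ramsey-type graph coloring}

Flood~\cite{Flood} introduced the Ramsey-type weak K\"onig's lemma
($\rwkl$). Bienvenu, Patey and Shafer~\cite{BPS} isolated the following
consequence of it.

\begin{definition}[Ramsey-type graph coloring]
A set $H$ of vertices is \emph{homogeneous} for a graph when each finite
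induced subgraph has a proper 2-coloring giving color~$0$ to all its
vertices in~$H$. The principle $\rcolor_2$ says that an infinite graph whose
finite subgraphs are all 2-colorable has an infinite homogeneous set.
\end{definition}

Bienvenu, Patey and Shafer~\cite{BPS} and, independently, Flood and
Towsner~\cite{FT} showed that $\dnr$ does not imply $\rwkl$. Flood and
Towsner asked what happens for $\dnrs{h}$.
Patey~\cite[Theorem~4.1]{Patey} answered by building, for each computable
order $h$, an $\omega$-model of $\dnrs{h}$ in which $\rcolor_2$ fails.
We know of no earlier proof of this theorem along different lines.

\subsection{Comparison with earlier work}

The proof in~\cite{Patey} combines bushy trees with the method of Lerman,
Solomon and Towsner~\cite{LST}. Its graph is built against the forcing: the
strategies search for bushy trees over~$h$, and the property carried through
the iteration quantifies over forcing conditions. This calls for the notions
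of essential, uniformly dense and settled requirement, and for a second
scheme of requirements which encodes the forcing of the next level.

We separate the graph from the forcing. They communicate only through a
property of c.e.\ sets (Definition~\ref{def:tame}), whose preservation uses
nothing about the graph. The bushy tree lemmas, the three notions above and
the encoding of the next level are then unnecessary, and the graph
construction no longer has to choose between two competing extensions.

Several ingredients are borrowed. The division into a ground construction
and an iteration comes from~\cite{LST}, and the idea of expressing it by a
preservation property independent of the forcing comes
from~\cite{PateyIter}. The set $\Odd(\Gcal)$, the paths of length three and
the exchange of colors on a component are used in~\cite{Patey},
following~\cite{BPS}. Our ground construction is in the style of Post's
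hypersimple set~\cite{Post} and of the theories of Martin and
Pour-El~\cite{MP}. The forcing is a bounded form of A.~Miller's eventually
different forcing~\cite{Miller}. Lemma~\ref{lem:compact} is an effective
version of his compactness argument, and Lemma~\ref{lem:limit} is the limit
property known in set theory through Fr\'echet-linkedness and ultrafilter
limits (see~\cite{BCM}). Our contribution is the preservation property and
the resulting proof.

\subsection{Notations}

\emph{Strings.} We write $\preceq$ for the prefix relation, $|\sigma|$ for
the length of $\sigma$, and $\epsilon$ for the empty string. Triples are
coded by a bijection $\langle\cdot,\cdot,\cdot\rangle:\omega^3\to\omega$
with $\langle i,a,b\rangle\ge i$.

\emph{Graphs.} Every graph has vertex set $\omega=\{0,1,\dots\}$ and is
identified with its set of edges. It is \emph{finite} if it has finitely
many edges.

\emph{Tests.} A \emph{test} is a set of finite graphs. It \emph{accepts} a
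graph $D$ if one of its members is a subset of $D$, and \emph{rejects} $D$
otherwise. We list the $X$-c.e.\ tests as $W^X_0,W^X_1,\dots$ For a
string~$\tau$, the test $W_e^{X\oplus\tau}$ is given by the computations
which query the second oracle only below $|\tau|$. Thus $W_e^{X\oplus f}$ is
the increasing union of the tests $W_e^{X\oplus\tau}$ for $\tau\prec f$.

\section{Eventually different forcing}\label{sec:forcing}

Fix a computable order $h$. In this section, all strings $\sigma,\tau$ and
functions $f$ are $h$-bounded.

A \emph{slalom of width $k$} is a sequence $B$ of sets
$B(x)\subseteq\{0,\dots,h(x)\}$, each of size at most $k$. It need not be
computable. The slaloms of width $k$ form a product of finite discrete
spaces, hence a compact metrizable space $\Scal_k$. Unions of slaloms are
taken coordinatewise, so widths add.

\begin{definition}[Condition]
A string or function $\tau$ \emph{avoids $B$ above $\sigma$} if
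$\sigma\preceq\tau$ and $\tau(x)\notin B(x)$ for all $x\ge|\sigma|$ in its
domain. Let $[\sigma,B]$ be the set of functions avoiding $B$ above
$\sigma$. A \emph{condition} is a non-empty set of this form, where $B$ is a
slalom of some finite width.
\end{definition}

Conditions are compact sets. We use two immediate facts.
\begin{itemize}
\item[(F1)] If $B$ has width $k\le h(|\sigma|)$, then $[\sigma,B]$ is a
condition, since one of the $h(x)+1$ values remains available at each
$x\ge|\sigma|$.
\item[(F2)] If $f\in[\sigma,B]$ and $\sigma\preceq\tau\prec f$, then
$[\tau,B]$ is a condition contained in $[\sigma,B]$. So by shrinking a
condition, we can make $|\sigma|$ and $h(|\sigma|)$ as large as we like
without changing its slalom.
\end{itemize}

The first lemma turns a test relative to $X\oplus f$ into a test relative
to $X$ by quantifying over all slaloms of a given width.

\begin{lemma}[Compactness]\label{lem:compact}
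Fix a set $X$, an index $e$, a string $\sigma$ and $k\le h(|\sigma|)$.
There is an $X$-c.e.\ test $V$ such that, for every graph $D$,
\[
V\text{ accepts }D\iff
(\forall C\in\Scal_k)(\exists f\in[\sigma,C])\;
W_e^{X\oplus f}\text{ accepts }D .
\]
\end{lemma}

\begin{proof}
Put a finite graph $F$ into $V$ if there is a finite set $T$ of strings such
that
\begin{itemize}
\item[(i)] $W_e^{X\oplus\tau}$ accepts $F$ for every $\tau\in T$, and
\item[(ii)] every $C\in\Scal_k$ is avoided above $\sigma$ by some
$\tau\in T$.
\end{itemize}
Clause (i) is $X$-c.e. Clause (ii) is decidable, because $h$ is computable
and only finitely many coordinates of $C$ matter. So $V$ is $X$-c.e.

Suppose $F\subseteq D$ is in $V$, and let $C\in\Scal_k$. Take $\tau$ as
in~(ii). By (F1) there is an $f\in[\tau,C]\subseteq[\sigma,C]$, and
$W_e^{X\oplus f}$ accepts $D$ by~(i).

Conversely, assume the right-hand side. Then each $C\in\Scal_k$ is avoided
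above $\sigma$ by a string $\tau_C$ such that $W_e^{X\oplus\tau_C}$ has a
member $F_C\subseteq D$. The slaloms avoided above $\sigma$ by a given
string form an open set, so finitely many of the $\tau_C$ suffice for~(ii).
The union of the corresponding $F_C$ belongs to $V$ and is a subset of~$D$.
\end{proof}

\begin{lemma}[Limits]\label{lem:limit}
Let $(C_n)$ be a sequence converging to $C$ in $\Scal_k$, and let
$R\subseteq[\sigma,C]$ be a condition. Then $R\cap[\sigma,C_n]$ contains a
condition for all but finitely many~$n$.
\end{lemma}

\begin{proof}
Write $R=[\tau,B]$ with $B$ of width $j$. By (F2), we may assume that
$|\tau|\ge|\sigma|$ and $h(|\tau|)\ge j+k$. As $R$ is a non-empty subset of
$[\sigma,C]$, the string $\tau$ avoids $C$ above $\sigma$. For large $n$,
the slaloms $C_n$ and $C$ agree below $|\tau|$, so $\tau$ also avoids $C_n$
above $\sigma$. Then $[\tau,B\cup C_n]\subseteq R\cap[\sigma,C_n]$, and
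$[\tau,B\cup C_n]$ is a condition by (F1).
\end{proof}

\section{Separation over $\omega$-models}\label{sec:tame}

The $\omega$-models of $\rca$ correspond to the Turing ideals, the non-empty
families of sets closed under join and Turing reduction~\cite{Friedman}.
We therefore look for a property of oracles which prevents them from
computing homogeneous sets, and which can be kept while adding d.n.c.\
functions.

Let $\Gcal$ be a bipartite graph whose connected components are finite, and
fix a proper coloring $c:\omega\to\{0,1\}$ of $\Gcal$. We define the
following objects, with no claim of computability.
\begin{itemize}
\item $\Odd(\Gcal)$ is the graph of all pairs joined in $\Gcal$ by a path of
odd length. A homogeneous set contains no such pair.
\item $K_n$ is the union of the components of $0,\dots,n$. It is a finite
set.
\item $c_n$ is the proper coloring of $\Gcal$ obtained from $c$ by
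exchanging the colors on $K_n$.
\item $D_{m,n}$ is the graph
$\{\{x,y\}: x,y\ge m\text{ and }c_n(x)\ne c_n(y)\}$.
\end{itemize}

\begin{definition}[Tameness]\label{def:tame}
A set $X$ is \emph{tame} if for every $X$-c.e.\ test $W$, either $W$ accepts
$\Odd(\Gcal)$, or there is an $m$ such that $W$ rejects $D_{m,n}$ for
infinitely many~$n$.
\end{definition}

The ground construction will give rejection for all $n$. The forcing retains
only infinitely many of them, but this is enough.

\begin{lemma}\label{lem:nosolution}
A tame set computes no infinite homogeneous set for $\Gcal$.
\end{lemma}

\begin{proof}
Suppose a tame set $X$ computes such a set $H$. The one-edge graphs with
both endpoints in $H$ form an $X$-c.e.\ test which rejects $\Odd(\Gcal)$.
So there are an $m$ and an infinite set $I$ such that $c_n$ is constant on
$H'=H\cap[m,\infty)$ for every $n\in I$. Choose successively
\[
x\in H',\qquad n\in I\text{ with }n\ge x,\qquad
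y\in H'\setminus K_n,\qquad n'\in I\text{ with }n'\ge\max(n,y).
\]
Then $x$ lies in both $K_n$ and $K_{n'}$, while $y$ lies only in $K_{n'}$.
Hence $c_n(x)=c_{n'}(x)$ and $c_n(y)\ne c_{n'}(y)$, so $c_n$ and $c_{n'}$
cannot both be constant on $H'$.
\end{proof}

\section{Main result}

We prove Patey's theorem in the following uniform form.

\begin{theorem}\label{thm:main}
There is an $\omega$-model of $\rca$ which satisfies $\dnrs{h}$ for every
computable order $h$, and in which some computable bipartite graph has no
infinite homogeneous set. In particular, it is not a model of $\rcolor_2$.
\end{theorem}

We first show that tameness can be preserved, whatever the graph $\Gcal$ of
Section~\ref{sec:tame} is. We then build a graph for which $\emptyset$ is
tame.

\subsection{Iteration forcing}

Fix a tame set $X$ and a computable order $h$. A condition $P$
\emph{$e$-accepts} (resp.\ \emph{$e$-rejects}) a graph $D$ if
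$W_e^{X\oplus f}$ accepts (resp.\ rejects) $D$ for every $f\in P$.

\begin{lemma}\label{lem:dense}
For every condition $P$ and index $e$, there is a condition $Q\subseteq P$
such that one of the following holds.
\begin{itemize}
\item[(a)] $Q$ $e$-accepts $\Odd(\Gcal)$.
\item[(b)] There is an $m$ such that every condition $R\subseteq Q$
contains, for infinitely many $n$, a condition which $e$-rejects $D_{m,n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $P=[\sigma,B]$ with $B\in\Scal_k$. By (F2), we may assume that
$h(|\sigma|)\ge2k$. Let $V$ be the test given by Lemma~\ref{lem:compact}.
As $X$ is tame, there are two cases.
\begin{itemize}
\item Case 1: $V$ accepts $\Odd(\Gcal)$. Taking $C=B$ in
Lemma~\ref{lem:compact}, we get an $f\in P$ such that $W_e^{X\oplus f}$
accepts $\Odd(\Gcal)$. For a long enough $\tau\prec f$, the condition
$Q=[\tau,B]$ satisfies~(a).

\item Case 2: there are an $m$ and an infinite set $I$ such that $V$ rejects
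$D_{m,n}$ for all $n\in I$. For each $n\in I$, Lemma~\ref{lem:compact} gives
a $C_n\in\Scal_k$ such that $[\sigma,C_n]$ $e$-rejects $D_{m,n}$. Some
subsequence of $(C_n)_{n\in I}$ converges to a slalom $C\in\Scal_k$. The set
$Q=[\sigma,B\cup C]=P\cap[\sigma,C]$ is a condition by (F1). It
satisfies~(b) by Lemma~\ref{lem:limit}, applied to that subsequence.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:preserve}
For every set $Y$, there is an $h$-bounded function $f$, d.n.c.\ relative
to $Y$, such that $X\oplus f$ is tame.
\end{theorem}

\begin{proof}
Let $B(x)=\{v\le h(x):\Phi_x^Y(x){\downarrow}=v\}$. This slalom has
width~$1$, so $P_0=[\epsilon,B]$ is a condition. Its members are d.n.c.\
relative to~$Y$.

At stage $s=\langle e,m,N\rangle$, let $Q_s\subseteq P_s$ be given by
Lemma~\ref{lem:dense} for the index~$e$. If some condition contained in
$Q_s$ $e$-rejects $D_{m,n}$ for some $n\ge N$, let $P_{s+1}$ be such a
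condition. Otherwise let $P_{s+1}=Q_s$. By compactness, there is an
$f\in\bigcap_sP_s$.

Fix $e$, and let $s=\langle e,0,0\rangle$. If $Q_s$ satisfies~(a), then
$W_e^{X\oplus f}$ accepts $\Odd(\Gcal)$. If it satisfies~(b) with
witness~$m$, then the search succeeds at every stage
$t=\langle e,m,N\rangle\ge s$, because $Q_t\subseteq Q_s$. In that case
$W_e^{X\oplus f}$ rejects $D_{m,n}$ for arbitrarily large $n$. So
$X\oplus f$ is tame.
\end{proof}

\subsection{Ground construction}

\begin{lemma}\label{lem:ground}
There is a computable bipartite graph $\Gcal$ with finite components for
which $\emptyset$ is tame, whichever proper coloring $c$ is chosen.
\end{lemma}

\begin{proof}
We build $\Gcal$ as the union of a computable increasing sequence of finite
bipartite graphs, starting with $\Gcal_0=\emptyset$. Let $K_{e,s}$ be the
union of the components of $0,\dots,e$ in $\Gcal_s$. An index $e\le s$
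\emph{requires attention} at stage $s$ if it has not yet acted and some $F$,
enumerated into $W_e^\emptyset$ within $s$ steps, satisfies
\[
\Gcal_s\cup F\text{ is bipartite, and no edge of $F$ meets }K_{e,s}.
\tag{$*$}
\]
The least such $e$, if there is one, \emph{acts} with the first such $F$:
for each edge $\{x,y\}\in F$, it adds a path $x,u,v,y$. The inner vertices
of these paths are all distinct, and are larger than $s$ and than every
endpoint of an edge of $\Gcal_s\cup F$. This defines $\Gcal_{s+1}$. If no
index requires attention, $\Gcal_{s+1}=\Gcal_s$.

\emph{The graph is bipartite and computable.} A proper 2-coloring of
$\Gcal_s\cup F$ becomes one of $\Gcal_{s+1}$ when each $u$ takes the color
of its $y$ and each $v$ the color of its~$x$. So $\Gcal$ has no odd cycle.
An edge added at stage $s$ has an endpoint larger than $s$, so
$\{x,y\}\in\Gcal$ if and only if $\{x,y\}\in\Gcal_{\max(x,y)}$.

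\emph{The components are finite.} When an index $e\ge n$ acts at stage $s$,
no new edge meets $K_{n,s}$. Each index acts at most once, so the finite set
$K_{n,s}$ changes at most $n$ times as $s$ grows. Hence
$K_n=\bigcup_sK_{n,s}$ is finite.

\emph{The empty set is tame.} If $e$ acts, then $W_e^\emptyset$ accepts
$\Odd(\Gcal)$. Suppose $e$ never acts, and take $m>\max K_e$. For every $n$,
each finite $F\subseteq D_{m,n}$ satisfies $(*)$ at all stages, since $c_n$
properly colors $\Gcal\cup F$ and the edges of $F$ miss~$K_e$. If such an
$F$ belonged to $W_e^\emptyset$, then $e$ would require attention at all
large stages, and would act once the smaller indices had stopped acting. So
$W_e^\emptyset$ rejects $D_{m,n}$ for every~$n$.
\end{proof}

\subsection{Building the model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Gcal$ from Lemma~\ref{lem:ground} and fix a proper coloring $c$ of
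it. We define tame sets $X_0=\emptyset\le_TX_1\le_T\cdots$ as follows. At
step $t=\langle i,a,b\rangle$, if $\Phi_a^{X_i}$ is the characteristic
function of a set $Y$ and $\Phi_b$ is an order $h$, apply
Theorem~\ref{thm:preserve} to $X_t$, $h$ and $Y$, and let
$X_{t+1}=X_t\oplus f$. Otherwise let $X_{t+1}=X_t$.

Let $\Mcal$ be the Turing ideal $\{Y:(\exists t)\,Y\le_TX_t\}$. Every pair
consisting of a set $Y\in\Mcal$ and a computable order $h$ is treated at
some step, so $\Mcal$ satisfies $\dnrs{h}$ for every computable order~$h$.
The graph $\Gcal$ is computable and bipartite, hence is an instance of
$\rcolor_2$ in $\Mcal$. By Lemma~\ref{lem:nosolution}, it has no infinite
homogeneous set in~$\Mcal$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS}
Laurent Bienvenu, Ludovic Patey, and Paul Shafer.
\newblock On the logical strengths of partial solutions to mathematical
problems.
\newblock arXiv:1411.5874.

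\bibitem{BCM}
J\"org Brendle, Miguel A. Cardona, and Diego A. Mej\'ia.
\newblock Filter-linkedness and its effect on preservation of cardinal
characteristics.
\newblock arXiv:1809.05004.

\bibitem{Flood}
Stephen Flood.
\newblock Reverse mathematics and a Ramsey-type K\"onig's lemma.
\newblock {\em Journal of Symbolic Logic}, 77(4):1272--1280, 2012.

\bibitem{FT}
Stephen Flood and Henry Towsner.
\newblock Separating principles below $\mathsf{WKL}_0$.
\newblock arXiv:1410.4068.

\bibitem{Friedman}
Harvey Friedman.
\newblock Some systems of second order arithmetic and their use.
\newblock In {\em Proceedings of the International Congress of
Mathematicians (Vancouver, 1974)}, volume~1, pages 235--242.

\bibitem{KM}
Mushfeq Khan and Joseph S. Miller.
\newblock Forcing with bushy trees.
\newblock arXiv:1503.08870.

\bibitem{LST}
Manuel Lerman, Reed Solomon, and Henry Towsner.
\newblock Separating principles below Ramsey's theorem for pairs.
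\newblock {\em Journal of Mathematical Logic}, 13(2):1350007, 2013.

\bibitem{Liu}
Lu Liu.
\newblock Coding power of diagonally non computable functions.
\newblock arXiv:2612.10667.

\bibitem{MP}
Donald A. Martin and Marian B. Pour-El.
\newblock Axiomatizable theories with few axiomatizable extensions.
\newblock {\em Journal of Symbolic Logic}, 35(2):205--209, 1970.

\bibitem{Miller}
Arnold W. Miller.
\newblock Some properties of measure and category.
\newblock {\em Transactions of the American Mathematical Society},
266(1):93--114, 1981.

\bibitem{Patey}
Ludovic Patey.
\newblock Ramsey-type graph coloring and diagonal non-computability.
\newblock arXiv:1412.0917. Our comparisons refer to this version.

\bibitem{PateyIter}
Ludovic Patey.
\newblock Iterative forcing and hyperimmunity in reverse mathematics.
\newblock arXiv:1501.07709.

\bibitem{Post}
Emil L. Post.
\newblock Recursively enumerable sets of positive integers and their
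decision problems.
\newblock {\em Bulletin of the American Mathematical Society},
50:284--316, 1944.

\end{thebibliography}

\end{document}
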